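\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\title{Special values of zeta functions and Parshin's conjecture via toric spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Miyazaki computed the special value at $s=0$ of the zeta function of a singular variety over a finite field from a regulator with values in weight homology, assuming that this regulator is rationally surjective.
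We prove that the assumption, taken for all varieties, is equivalent to Parshin's conjecture for zero-cycles, and that the terms of the formula are not always defined without it.
More generally, Parshin's conjecture for cycles of any fixed dimension is equivalent to a surjectivity statement.
Away from the characteristic, Bass's conjecture for higher Chow groups is equivalent to the finiteness of their torsion.
The main step is to represent higher Chow classes by maps from products of triangles to symmetric powers.
\end{abstract}

\section*{Introduction}

Let $X$ be a quasi-projective scheme over a finite field $k=\mathbb{F}_{q}$ of characteristic $p$.
Its zeta function is a rational function of $t=q^{-s}$, and we write $\zeta_{X}(0)^{\ast}$ for the first non-zero coefficient of the expansion at $t=1$.

For $X$ smooth, proper and geometrically irreducible, Kerz and Saito expressed this number by the torsion subgroups of the higher Chow groups $\CH_{0}(X,i)$ (\cite{KeS}).
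To treat arbitrary $X$, Miyazaki constructed in \cite{Mi} a regulator
\[
\Reg_{i}(X):\CH_{0}(X,i)\otimes\Lambda\longrightarrow H_{i}^{W}(X),\qquad \Lambda=\Z[1/p],
\]
with values in weight homology. He proved that, up to sign and a power of $p$,
\begin{equation}\label{formula}
\zeta_{X}(0)^{\ast}=\prod_{i}\chi(\Reg_{i}(X))^{(-1)^{i+1}},\qquad
\chi(f)=\frac{\#\mathrm{Coker}(f)_{\mathrm{tor}}}{\#\mathrm{Ker}(f)_{\mathrm{tor}}},
\end{equation}
under the following hypothesis.

\medskip
$(\spadesuit)_{X}$: the map $\Reg_{i}(X)\otimes\Q$ is onto for $2\leq i\leq\dim X$.

\medskip\noindent
He also noted that this follows from the case $r=0$ of Parshin's conjecture:

\medskip
$P(r)$: $\CH_{r}(Y,i)\otimes\Q=0$ for all smooth projective $Y$ over $k$ and all $i>0$.

\medskip
The two statements look quite different.
Like the Tate conjecture, $(\spadesuit)_{X}$ asks for cycles with prescribed classes in a finite-dimensional space.
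In contrast, $P(0)$ asks for the vanishing of vector spaces which are not known to be finite-dimensional and which \'etale cohomology does not detect.
One might therefore hope that $(\spadesuit)$ is the easier problem, or that it can be dropped from (\ref{formula}).
Our main result says that neither is the case.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
For an integer $d\geq2$ the following are equivalent.
\begin{itemize}
\item[(a)] $(\spadesuit)_{X}$ holds for every quasi-projective $X$ of dimension $\leq d$.
\item[(b)] $\Reg_{\dim X}(X)\otimes\Q$ is onto for every projective $X$ with $2\leq\dim X\leq d$.
\item[(c)] $\CH_{0}(Y,i)\otimes\Q=0$ for $0<i<d$ and every smooth projective $Y$, of any dimension.
\item[(d)] The $\Lambda$-module $\CH_{0}(X,i)\otimes\Lambda$ is finitely generated for $i<d$ and every quasi-projective $X$.
\item[(e)] Both orders in $\chi(\Reg_{i}(X))$ are finite for $i<d$ and every quasi-projective $X$.
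\end{itemize}
\end{thm}

Thus an existence statement for cycles implies the Bass--Tate conjecture in characteristic $p$, and the Beilinson--Soul\'e conjecture in large weights.

\begin{cor}[Corollary \ref{consequences}]
If $(\spadesuit)$ holds in dimension $\leq3$, then $K_{1}$ and $K_{2}$ of every smooth projective surface over $k$ are torsion.
If it holds for all open subsets of projective spaces, then $P(0)$ holds.
In that case $H^{j}(F,\Q(n))=0$ for every finitely generated field $F/k$, every $n>\mathrm{trdeg}(F/k)$ and every $j$.
\end{cor}

There are analogous results for cycles of higher dimension, which are the ones relevant to special values at positive integers.
Let $\Reg_{r,i}$ be Geisser's map from $\CH_{r}(X,i)\otimes\Q$ to weight homology with coefficients in $\CH_{r}\otimes\Q$ (\cite{Ge1}).

\begin{thm}[Theorems \ref{surj} and \ref{bass}]\label{intro_all}
(i) For each $r\geq0$, $P(r)$ holds if and only if $\Reg_{r,i}(X)$ is onto for all projective $X$ and all $i$.

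(ii) The $\Lambda$-modules $\CH_{r}(X,i)\otimes\Lambda$ are finitely generated for all quasi-projective $X$ and all $r,i$ if and only if all of them have finite torsion.
\end{thm}

Finite generation in (ii) is the motivic form of Bass's conjecture, away from $p$ (see \cite{Ge2}).
We stress that our results are equivalences.
We prove neither $(\spadesuit)$ nor a new case of the conjectures of Parshin and Bass.

\medskip
The mechanism is already visible for curves.
Let $X$ be obtained from a smooth projective curve by identifying two rational points $x$ and $y$.
The resulting loop spans $H_{1}^{W}(X)\otimes\Q$, and it lies in the image of the regulator exactly when $x-y$ is torsion in the Jacobian.
In other words, if a cell is attached along a sphere, then the class of the sphere is the obstruction to lifting the cell.

To imitate this in higher degree, one has to represent a higher Chow class by a sphere.
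The defining cycles on affine simplices are not suitable: compactifying them introduces varieties whose higher Chow groups are again unknown.
We use instead the projective varieties $C^{i}$, where $C$ is a triangle of lines.
This is made possible by the next theorem, in which $\sigma_{n}:M(\Sym^{n}Y)\to M(Y)$ is the morphism of motives induced by the sum of the $n$ projections.

\begin{thm}[Theorem \ref{sym}]\label{intro_sym}
Let $S$ be a connected projective scheme over $k$, with arbitrary singularities, and let $Y$ be smooth and projective.
Then every morphism $M(S)\to M(Y)$ of motives with rational coefficients is a $\Q$-linear combination of morphisms $\sigma_{n}\circ M(f)$, where $f:S\to\Sym^{n}Y$ is a morphism of schemes.
\end{thm}

Let us compare this with earlier work.
Geisser characterized $P(0)$ by the \emph{bijectivity} of the maps to weight homology and to $\ell$-adic homology (\cite{Ge1}).
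The implications from (c) to the other conditions of Theorem \ref{intro_main} are essentially contained in \cite{Ge1} and \cite{Mi}; what is new is the converse.
The principle that surjectivity for a large class of schemes forces injectivity appears in Jannsen's work on Abel--Jacobi maps (\cite{Ja1}).
It also appears in the work of Suslin and Voevodsky on the Bloch--Kato conjecture, which uses boundaries of simplices (\cite{SV2}).
The relation between finite correspondences and symmetric powers comes from \cite{SV1}.
For smooth $S$, Theorem \ref{intro_sym} follows from the moving lemma of Friedlander and Lawson (\cite{FL}).
For singular $S$ we replace that lemma by Weibel's comparison of $K$-theory with homotopy $K$-theory in characteristic $p$.
The idea of encoding higher $K$-classes by vector bundles over products of projective lines is familiar from the work of Burgos and Wang (\cite{BW}).

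\medskip
Section 1 collects the facts on motives and weight homology that we need.
In Section 2 we prove Theorem \ref{intro_sym} and construct the spheres.
In Section 3 we attach cells along them and deduce Theorems \ref{intro_main} and \ref{intro_all}.

\section{Preliminaries: motives and weight homology}

\subsection{Notation and convention}

Throughout, $k=\mathbb{F}_{q}$ and $\Lambda=\Z[1/p]$.
A variety is a quasi-projective scheme over $k$.
For an abelian group $A$ and a ring $R$ we put $A_{R}=A\otimes R$.
We use freely the localization sequence, homotopy invariance and the projective bundle formula for higher Chow groups (\cite{Bl}).
In particular $\CH_{-r}(X,i)=\CH_{0}(X\times\A^{r},i)$ for $r\geq0$.
Recall that $\CH_{r}(\mathrm{Spec}\,k,i)$ is finite unless $r=i=0$.

\subsection{Motives}

For a localization $R$ of $\Lambda$, let $\DM_{R}$ be Voevodsky's category of geometric motives over $k$ with coefficients in $R$.
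Unless stated otherwise, $R=\Q$.
For any variety $X$ put $H^{a}(X,R(b))=\Hom(M(X),R(b)[a])$.
We need four known facts.

\medskip
\noindent\textbf{(M1)} (\cite{Vo}, \cite{Kel}.)
One has
\[
\CH_{r}(X,i)_{R}=\Hom(R(r)[2r+i],M^{c}(X)),
\]
compatibly with proper push-forward.
The motive $M^{c}$ has localization triangles, sends products to tensor products, and agrees with $M$ on projective varieties.

\medskip
\noindent\textbf{(M2)} (\cite[Sections 14.3 and 16.1]{CD}.)
Rational motivic cohomology satisfies descent for proper hypercoverings, and $M(X)$ is the motive of the free $h$-sheaf of $\Q$-vector spaces on $X$.

We use this in the following situation.
Let $\pi:S'\to S$ be finite and surjective, and let a finite group $G$ act on $S'$ over $S$, transitively on the geometric fibres.
Then $\pi$ and $G\times S'\to S'\times_{S}S'$ are $h$-coverings, so $M(S')_{G}\simeq M(S)$.
In particular $M(\pi)$ is a split epimorphism.
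Applied to $Y^{n}\to\Sym^{n}Y$, this shows that $\sum_{j}M(\mathrm{pr}_{j})$ descends to a morphism
\[
\sigma_{n}:M(\Sym^{n}Y)\longrightarrow M(Y).
\]

\noindent\textbf{(M3)} (Relative duality, \cite[Sections 2.4 and 14.2]{CD}.)
Let $P\to S$ be smooth and projective of pure relative dimension $N$.
A class $c\in H^{2N}(P,\Q(N))$ is the same as a morphism from the unit to the motive of $P$ in the category of motives over $S$.
It therefore induces $c^{\sharp}:M(S)\to M(P)$.
This construction is linear and commutes with base change in $S$. Moreover:
\begin{itemize}
\item a section $s$ has a class $[s]$, supported on $s(S)$ and compatible with base change, with $[s]^{\sharp}=M(s)$;
\item for a morphism $u:P\to P'$ of such $S$-schemes, $(u_{\ast}c)^{\sharp}=M(u)\circ c^{\sharp}$;
\item for $P=S\times Y$, the map $c\mapsto M(\mathrm{pr}_{Y})\circ c^{\sharp}$ is the duality isomorphism onto $\Hom(M(S),M(Y))$.
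\end{itemize}

\noindent\textbf{(M4)}
For every variety $T$, singular or not, the Chern character is an isomorphism
\[
\ch:K_{0}(T)_{\Q}\stackrel{\sim}{\longrightarrow}\bigoplus_{j}H^{2j}(T,\Q(j)),
\]
where $K_{0}(T)$ is the Grothendieck group of vector bundles.
Indeed, $K_{0}(T)_{\Q}=KH_{0}(T)_{\Q}$ because $T$ has characteristic $p$ (\cite{We}).
The spectrum $KGL$ represents $KH$ (\cite{Ci}), and the Chern character identifies $KGL_{\Q}$ with $\bigoplus_{j}\Q(j)[2j]$ (\cite{Ri}, \cite[Section 14.2]{CD}).

\subsection{Weight homology and regulators}

Let $W(X)=(X_{a})_{a\geq0}$ be the weight complex of a variety $X$, with $X_{a}$ smooth and projective (\cite{GS}, \cite[Section 1]{Mi}).
For $r\geq0$ there is a spectral sequence
\begin{equation}\label{wss}
E^{1}_{a,b}=\CH_{r}(X_{a},b)_{\Lambda}\Longrightarrow\CH_{r}(X,a+b)_{\Lambda}
\end{equation}
(\cite[Remark 1.4 and Proposition 2.2]{Mi}).
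Put $H_{i}^{W}(X,r)=E^{2}_{i,0}\otimes\Q$, and let
\[
\Reg_{r,i}(X):\CH_{r}(X,i)_{\Q}\longrightarrow H_{i}^{W}(X,r)
\]
be the edge map.
It is induced by truncating the cycle complex on smooth projective varieties.
By \cite[Theorem 1.2]{Mi} it is therefore a morphism of homology theories: it commutes with proper push-forward and with localization sequences.

For $Y$ smooth and projective, the degree identifies $\CH_{0}(Y)_{\Q}$ with $\Q^{\pi_{0}(Y)}$.
Hence $H_{i}^{W}(X,0)=H_{i}^{W}(X)_{\Q}$ and $\Reg_{0,i}=\Reg_{i}\otimes\Q$.
The $\Lambda$-modules $H_{i}^{W}(X)$ are finitely generated, and vanish for $i>\dim X$ (\cite[Theorem 3.10]{Mi}).

\begin{lem}\label{easy}
(i) Suppose that $\CH_{r}(Y,i)_{\Q}=0$ for $0<i<d$ and all smooth projective $Y$.
Then, for every variety $X$, the map $\Reg_{r,i}(X)$ is bijective for $i<d$ and onto for $i=d$.

(ii) If $Z$ is the quotient of a smooth projective variety by a finite group, then $H_{i}^{W}(Z,r)=0$ for $i>0$.
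\end{lem}

\begin{proof}
In (i), the rows $0<b<d$ of (\ref{wss}) vanish rationally.
In (ii), $M(Z)$ is a Chow motive by (M2).
Weight homology of $Z$ depends only on $M^{c}(Z)$, and is concentrated in degree $0$ on Chow motives (\cite{KS}, or the proof of \cite[Theorem 3.10]{Mi}).
\end{proof}

The next lemma is a rational form of a theorem of Jannsen (\cite{Ja2}).

\begin{lem}\label{niveau}
For every variety $X$ and every $j\geq0$, there is a closed subscheme $X'\subset X$ of dimension $\leq j$ such that $H_{j}^{W}(X')_{\Q}\to H_{j}^{W}(X)_{\Q}$ is onto.
\end{lem}

\begin{proof}
Let $U$ be smooth and affine of pure dimension $e>j$, with weight complex $(U_{a})$, and let $\ell\neq p$.
A bar denotes base change to $\overline{k}$.
By Deligne's purity theorem, the spectral sequence
\[
E_{1}^{a,b}=H^{b}(\overline{U}_{a},\Q_{\ell})\Longrightarrow H_{c}^{a+b}(\overline{U},\Q_{\ell})
\]
degenerates at $E_{2}$.
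Artin vanishing gives $H_{c}^{j}(\overline{U},\Q_{\ell})=0$, so $E_{2}^{j,0}=0$.
The Galois group acts on each $E_{1}^{a,0}$ through a finite quotient.
Hence $H_{j}^{W}(U)\otimes\Q_{\ell}$ is dual to the invariants of $E_{2}^{j,0}$, and is zero.

If $\dim X=e>j$, we can remove such a $U$ from $X_{\mathrm{red}}$ so as to lower the dimension.
The lemma follows from the localization sequence by induction.
\end{proof}

\begin{prop}[{\cite{KeS}, \cite[Proposition 3.4]{Mi}}]\label{FQ}
Let $Y$ be smooth and projective.
Then $\CH_{0}(Y)_{\Lambda}$ is finitely generated over $\Lambda$.
For $i>0$, the group $\CH_{0}(Y,i)_{\Lambda}$ is the direct sum of a finite group and a $\Q$-vector space.
\end{prop}

\section{Construction of spheres}

\subsection{Morphisms to symmetric powers}

\begin{lem}\label{bertini}
Let $S$ be a projective variety, $P\to S$ smooth and projective of pure relative dimension $N$, and $L$ a very ample line bundle on $P$.
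Let $m>\dim S$.
Then there are a finite extension $k'/k$ and sections $t_{1},\dots,t_{N}$ of $L^{m}$ on $P\otimes k'$ whose zero scheme is finite and flat over $S$.
\end{lem}

\begin{proof}
We may work over $\overline{k}$.
Embed $P$ in a projective space by $L$, and let $H$ be the space of forms of degree $m$.
Suppose that $P'\subset P$ is closed, and that its fibres over $S$ have dimension $\leq e$, where $e\geq1$.
Consider the closed set
\[
I=\{(x,t)\in S\times H:\ \dim(P'_{x}\cap\{t=0\})\geq e\}.
\]
Vanishing on an irreducible variety of positive dimension imposes at least $m+1$ conditions on $H$.
So the fibres of $I\to S$ are finite unions of linear subspaces of codimension $\geq m+1$, and $\dim I<\dim H$.
A general $t\in H$ therefore cuts all fibres of $P'$ down to dimension $\leq e-1$.

After $N$ such steps the zero scheme is finite over $S$.
At each of its points, the $t_{j}$ form a regular sequence on the smooth fibre of $P$.
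Hence it is also flat over $S$.
\end{proof}

\begin{thm}\label{sym}
Let $S$ be a connected projective variety and $Y$ a smooth projective variety.
Then $\Hom(M(S),M(Y))$ is spanned over $\Q$ by the morphisms $\sigma_{n}\circ M(f)$, where $n\geq1$ and $f:S\to\Sym^{n}Y$.
\end{thm}

\begin{proof}
(I) \emph{Reduction to complete intersections.}
By (M3) and (M4), it suffices to treat the morphism attached to a class $\ch_{d}(E)$.
Here $E$ is a vector bundle on a connected component $T$ of $S\times Y$, and $d$ is the relative dimension of $T$ over $S$.

Let $u:P\to T$ be the bundle of complete flags in $E$, and let $N$ be the relative dimension of $P$ over $S$.
Let $x_{1},\dots,x_{e}$ be the first Chern classes of the tautological line bundles.
The monomial $\xi=x_{1}^{e-1}x_{2}^{e-2}\cdots x_{e-1}$ satisfies $u_{\ast}\xi=\pm1$.
By the projection formula,
\[
\ch_{d}(E)=\pm\frac{1}{d!}\,u_{\ast}\bigl(\xi\cdot(x_{1}^{d}+\dots+x_{e}^{d})\bigr).
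\]
The class in brackets is a form of degree $N$ in the $x_{a}$.

Let $V\subset\mathrm{Pic}(P)_{\Q}$ be spanned by the tautological bundles and one ample bundle.
The ample classes are Zariski dense in $V$, so their $N$-th powers span $\Sym^{N}V$.
Thus $\ch_{d}(E)$ is a $\Q$-linear combination of classes $u_{\ast}(c_{1}(L)^{N})$ with $L$ very ample.
Replacing $L$ by a power, or $P$ by $P\otimes k'$, multiplies such a class by a positive integer.

By Lemma \ref{bertini} and (M3), it remains to treat a morphism
\[
\varphi=M(g)\circ c^{\sharp},\qquad c=c_{1}(L)^{N},
\]
of the following kind.
The scheme $P$ is smooth and projective of relative dimension $N$ over $S$, the map $g:P\to Y$ is a morphism, and $L$ has sections $t_{1},\dots,t_{N}$ whose zero scheme $W$ is finite and flat over $S$.

\medskip
(II) \emph{The map to a symmetric power.}
Since $S$ is connected, $W\to S$ has constant degree $n$.
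The norm map of Grothendieck and Deligne (\cite[Section 6.3]{De}) is a section $S\to\Sym^{n}_{S}W$, which sends a geometric point $x$ to the cycle of the fibre $W_{x}$.
Composing with $g$, we obtain $f:S\to\Sym^{n}Y$.

Let $\pi:S'\to S$ be the pull-back of $W\times_{S}\dots\times_{S}W\to\Sym^{n}_{S}W$ along this section.
It is finite and surjective, and the symmetric group acts transitively on its geometric fibres.
The projections give sections $s_{1},\dots,s_{n}$ of $P'=P\times_{S}S'$ over $S'$.
They lie in $W'=W\times_{S}S'$, and for every geometric point $x$ of $S'$ we have an equality of cycles
\begin{equation}\label{fibre}
[W'_{x}]=[s_{1}(x)]+\dots+[s_{n}(x)].
\end{equation}

\medskip
(III) \emph{We claim that $\pi^{\ast}c=\sum_{j}[s_{j}]$ in $H^{2N}(P',\Q(N))$.}
Both sides come from the group $H^{2N}_{W'}(P',\Q(N))$ with supports in $W'$.
For the left side, take the product of the pull-backs of the Thom class of $L$ by the $t_{j}$.
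These refined classes commute with base change, and we show that they are equal.

By \cite{dJ} there is a proper hypercovering $T_{\bullet}\to S'$ by smooth varieties.
Let $W_{a}\subset P_{a}$ be the base change of $W'\subset P'$ to $T_{a}$.
Then $P_{a}$ is smooth over $k$, and $W_{a}$ has pure codimension $N$ in it.
Consequently
\[
H^{b}_{W_{a}}(P_{a},\Q(N))=\CH^{0}(W_{a},2N-b)_{\Q}.
\]
This is zero for $b\neq2N$.
For $b=2N$ it is the vector space on the irreducible components of $W_{a}$.
By (M2), the descent spectral sequence gives an injection
\[
H^{2N}_{W'}(P',\Q(N))\hookrightarrow\CH^{0}(W_{0})_{\Q}.
\]
Our two classes map to the cycle of the complete intersection $W_{0}$ and to the sum of the images of the $n$ sections.
Every component of $W_{0}$ dominates a component of $T_{0}$, by flatness.
So these cycles may be compared on geometric generic fibres, where they agree by (\ref{fibre}).

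\medskip
(IV) Let $g_{j}:S'\to Y$ be the composite of $s_{j}$ with $P'\to P\to Y$.
The map $f\pi$ is the composite of $(g_{1},\dots,g_{n})$ with $Y^{n}\to\Sym^{n}Y$.
By (III) and (M3),
\[
\varphi\circ M(\pi)=\sum_{j}M(g_{j})=\sigma_{n}\circ M(f)\circ M(\pi).
\]
Since $M(\pi)$ is a split epimorphism by (M2), we get $\varphi=\sigma_{n}\circ M(f)$.
\end{proof}

\subsection{Toric spheres}

Let $C=\{xyz=0\}\subset\PP^{2}$.
The motive of $C$ is the cone of the map from its three vertices to its three lines.
Since all rational points of $\PP^{1}$ induce the same morphism of motives, we obtain in $\DM_{\Lambda}$
\begin{equation}\label{triangle}
M(C)\simeq\Lambda\oplus\Lambda[1]\oplus\Lambda(1)[2]^{\oplus3}.
\end{equation}
So $M(C^{i})$ contains the motive $\Lambda[i]$ of an $i$-sphere as a direct summand.

\begin{lem}\label{tori}
Let $X$ be a variety with a finite stratification by split tori.
Then, for all $r\geq0$ and all $i$, the map $\Reg_{r,i}(X)$ is bijective and $\CH_{r}(X,i)_{\Lambda}$ is finitely generated over $\Lambda$.
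\end{lem}

\begin{proof}
Both assertions hold for $(\PP^{1})^{b}$ by the projective bundle formula.
If they hold for two of a variety, a closed subscheme and its complement, then they hold for the third, by localization and the five lemma.
This gives them for $\Gm^{a}\times(\PP^{1})^{b}$ by induction on $a$, and then for $X$.
\end{proof}

\begin{prop}\label{sphere}
Let $r\geq0$ and $i>0$, and put $S=C^{i}\times\PP^{r}$.
Suppose that $\CH_{r}(Y,i)_{\Q}\neq0$ for some smooth projective $Y$.
Then there are a quotient $Z$ of a smooth projective variety by a finite group, a closed immersion $f:S\to Z$, and an element $s\in\CH_{r}(S,i)_{\Q}$ such that $f_{\ast}s\neq0$.
\end{prop}

\begin{proof}
Let $\alpha:\Q(r)[2r+i]\to M(Y)$ be non-zero.
By (\ref{triangle}) there is a morphism $s:\Q(r)[2r+i]\to M(S)$ with a retraction $\rho$.
Theorem \ref{sym} writes $\alpha\circ\rho$ as a linear combination of morphisms $\sigma_{n}\circ M(f_{0})$ with $f_{0}:S\to\Sym^{n}Y$.
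As $\alpha\circ\rho\circ s=\alpha\neq0$, one of these maps $f_{0}$ satisfies $f_{0\ast}s\neq0$.
Choose a closed immersion $\iota:S\to\PP^{a}$, and take $Z=\Sym^{n}Y\times\PP^{a}$ and $f=(f_{0},\iota)$.
\end{proof}

\section{Regulators and special values}

\subsection{Surjectivity implies vanishing}

\begin{prop}\label{cell}
Let $r\geq0$ and $i>0$.
Suppose that $\CH_{r}(Y,i)_{\Q}\neq0$ for some smooth projective $Y$.
Then there is a projective variety $X$ such that $\Reg_{r,i+1}(X)$ is not onto.
There is also an open subset $V$ of a projective space such that $\Reg_{r,i+2}(V)$ is not onto.
\end{prop}

\begin{proof}
Take $f:S\to Z$ and $s$ as in Proposition \ref{sphere}, and embed $Z$ in some $\PP^{b}$.
We attach a cone over $S$ to $Z$, with $\PP^{b}$ in place of the vertex:
\[
X=(Z\times\{0\})\cup(S\times\PP^{1})\cup(\PP^{b}\times\{\infty\})\ \subset\ \PP^{b}\times\PP^{1}.
\]
The closed subscheme $T=Z\sqcup\PP^{b}$ of $X$ has complement $S\times\Gm$.
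We get a commutative diagram with exact rows
\[
\begin{CD}
\CH_{r}(X,i+1)_{\Q} @>>> \CH_{r}(S\times\Gm,i+1)_{\Q} @>\partial>> \CH_{r}(T,i)_{\Q}\\
@VVV @VVV @VVV\\
H_{i+1}^{W}(X,r) @>>> H_{i+1}^{W}(S\times\Gm,r) @>>> H_{i}^{W}(T,r).
\end{CD}
\]
The middle vertical map is bijective by Lemma \ref{tori}, and $H_{i}^{W}(T,r)=0$ by Lemma \ref{easy}(ii).
If the left vertical map were onto, then $\partial$ would be zero.

However, the sections $0$ and $\infty$ of $S\times\PP^{1}$ induce the same map on higher Chow groups.
So $(s,-s)\in\CH_{r}(S\times\{0,\infty\},i)_{\Q}$ is the boundary of some $s'\in\CH_{r}(S\times\Gm,i+1)_{\Q}$.
Push forward along $S\times\PP^{1}\to X$.
The component of $\partial s'$ on $Z$ is then $f_{\ast}s$, which is not zero.
This proves the first assertion.

For the second, embed $X$ in $\PP^{N}$ and let $V$ be the complement.
The boundary map $H_{i+2}^{W}(V,r)\to H_{i+1}^{W}(X,r)$ is onto, because $H_{i+1}^{W}(\PP^{N},r)=0$.
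If $\Reg_{r,i+2}(V)$ were onto, so would be $\Reg_{r,i+1}(X)$.
\end{proof}

\begin{thm}\label{surj}
For each $r\geq0$ the following are equivalent.
\begin{itemize}
\item[(a)] $P(r)$ holds.
\item[(b)] $\Reg_{r,i}(X)$ is bijective for all varieties $X$ and all $i$.
\item[(c)] $\Reg_{r,i}(X)$ is onto for all projective $X$ and all $i$.
\item[(d)] $\Reg_{r,i}(V)$ is onto for all open subsets $V$ of projective spaces and all $i\geq3$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{easy}(i), (a) implies (b), which contains (c) and (d).
By Proposition \ref{cell}, each of (c) and (d) implies (a).
\end{proof}

\subsection{The special value at $s=0$}

\begin{thm}\label{main}
For $d\geq2$, the conditions (a)--(e) of Theorem \ref{intro_main} are equivalent.
\end{thm}

\begin{proof}
Lemma \ref{easy}(i) shows that (c) implies (a), and (a) contains (b).

\medskip
(b)$\Rightarrow$(c).
Suppose that (c) fails in degree $i$, where $0<i<d$.
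By Proposition \ref{cell}, there is a projective $X$ for which $\Reg_{0,i+1}(X)$ is not onto.
Choose $X'\subset X$ as in Lemma \ref{niveau}, with $j=i+1$.
Regulators commute with push-forward, so $\Reg_{0,i+1}(X')$ is not onto either.
In particular $H_{i+1}^{W}(X')\neq0$, which forces $\dim X'=i+1$.
Since $2\leq i+1\leq d$, this contradicts (b).

\medskip
(c)$\Rightarrow$(d).
By (c) and Proposition \ref{FQ}, the terms $E^{1}_{a,b}$ of (\ref{wss}) for $r=0$ are finitely generated when $b<d$.
Only finitely many terms contribute to each total degree.

\medskip
(d)$\Rightarrow$(e).
The kernel and cokernel of $\Reg_{i}(X)$ are finitely generated $\Lambda$-modules, so their torsion is finite.

\medskip
(e)$\Rightarrow$(c).
Suppose again that (c) fails in degree $i$.
Take $f:S\to Z$ and $s$ as in Proposition \ref{sphere}, with $r=0$, and let $\widetilde{Z}$ be a smooth projective variety with quotient $Z$.
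By (M2), $f_{\ast}s$ lifts to $\CH_{0}(\widetilde{Z},i)_{\Q}$.
By Proposition \ref{FQ}, this vector space is identified with the divisible subgroup of $\CH_{0}(\widetilde{Z},i)_{\Lambda}$.
Pushing forward the line through a lift, we obtain a subgroup
\[
D\simeq\Q\quad\text{of}\quad\CH_{0}(Z,i)_{\Lambda}
\]
which maps onto $\Q\cdot f_{\ast}s$.

Let $B\subset\CH_{0}(Z,i)_{\Lambda}$ be the image of $\CH_{0}(S,i)_{\Lambda}$.
It is finitely generated by Lemma \ref{tori}, and $D\cap B\neq0$ because $f_{\ast}s\in B_{\Q}$.
Hence $D/(D\cap B)\simeq\Q/\Lambda$.
By localization, this group embeds in $\CH_{0}(U,i)_{\Lambda}$, where $U=Z\setminus S$.
It is divisible and $H_{i}^{W}(U)$ is finitely generated, so it lies in the kernel of $\Reg_{i}(U)$.
This contradicts (e).
\end{proof}

The last step gives a dichotomy.
Either $P(0)$ holds, and then (\ref{formula}) holds for every variety with all kernels and cokernels finite, or some regulator has $\Q/\Lambda$ in its kernel.

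\begin{cor}\label{consequences}
(i) If $(\spadesuit)_{X}$ holds whenever $\dim X\leq d$, then $K_{i}(Y)$ is torsion for $0<i<d$ and every smooth projective surface $Y$.

(ii) If $(\spadesuit)_{V}$ holds for all open subsets $V$ of projective spaces, then $P(0)$ holds.
In that case, let $F/k$ be finitely generated of transcendence degree $\delta$, and let $n\geq\delta$.
Then $H^{j}(F,\Q(n))=0$ unless $j=n=\delta$.
In particular $K_{n}^{M}(F)$ is torsion for $n>\delta$.
\end{cor}

\begin{proof}
(i) We have $K_{i}(Y)_{\Q}=\bigoplus_{n}\CH^{n}(Y,i)_{\Q}$.
For $i>0$ the terms with $n\leq1$ vanish, since $Y$ has only finitely many units.
For $n\geq2$ the $n$-th term is a summand of $\CH_{0}(Y\times\PP^{n-2},i)_{\Q}$, so Theorem \ref{main} applies.

(ii) Weight homology vanishes above the dimension, so condition (d) of Theorem \ref{surj} holds for $r=0$.
Thus $P(0)$ holds and all maps $\Reg_{0,i}$ are bijective.
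Let $U$ run over the open subsets of a model of $F$. Then
\[
H^{j}(F,\Q(n))=\varinjlim_{U}\CH_{0}(U\times\A^{n-\delta},2n-j)_{\Q}
=\varinjlim_{U}H_{2n-j}^{W}(U\times\A^{n-\delta})_{\Q}.
\]
The weight homology of a product with $\A^{1}$ is zero (see the proof of \cite[Corollary 3.16]{Mi}), which settles the case $n>\delta$.
For $n=\delta$ and $j<\delta$ we have $2n-j>\dim U$.
For $j>n$ the motivic cohomology of any field vanishes.
\end{proof}

\subsection{Finiteness of torsion}

For $r>0$ we have no substitute for Proposition \ref{FQ}.
We kill prescribed classes by Euler classes of vector bundles over toric spheres instead.

\begin{thm}\label{bass}
Suppose that $\CH_{r}(X,i)_{\Lambda}$ has finite torsion for all varieties $X$ and all $r,i$.
Then all these $\Lambda$-modules are finitely generated.
\end{thm}

\begin{proof}
By homotopy invariance we may assume $r\geq0$.
By (\ref{wss}) it suffices to treat $A=\CH_{r}(Y,i)_{\Lambda}$, with $Y$ smooth, projective and connected.
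Put $n=\dim Y-r$.
We may assume $n\geq1$, since otherwise $A$ is $0$ or $\Lambda$.
Fix a prime $\ell$ not dividing $q(q-1)$.

\medskip
(I) \emph{The group $A/\ell$ is finite.}
Let $C'\to C$ be the \'etale covering of degree $\ell$ by a cycle of $3\ell$ lines.
Embed $C'$ in $C\times\PP^{a}$ over $C$, and let $U$ be the complement.
We work in $\DM_{R}$ with $R=\Z_{(\ell)}$.

As in (\ref{triangle}), both $M(C')$ and $M(C\times\PP^{a})$ are sums of objects $R(c)[2c+b]$ with $c\geq0$ and $b\in\{0,1\}$.
Each contains $R[1]$ exactly once.
There are no non-zero morphisms, in either direction, between $R[1]$ and the other summands: the only candidate is $\Hom(R[1],R(1)[2])=k^{\times}\otimes R=0$.
On $R[1]$, the map $M(C')\to M(C\times\PP^{a})$ is the map on $H_{1}$ of the dual graphs, that is, multiplication by $\ell$.

Hence $(R/\ell)[1]$ is a direct summand of $M^{c}(U)$.
It follows that $A/\ell$ embeds in the torsion of $\CH_{r}(Y\times U,i+1)_{R}$, which is finite.

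\medskip
(II) \emph{Given $\alpha_{1},\dots,\alpha_{m}\in A$, there is a submodule $K\subset A$ with three properties: it contains a non-zero integer multiple of each $\alpha_{j}$, its image in $A_{\Q}$ is finitely generated, and $A/K$ has finite torsion.}

If $i=0$, represent the $\alpha_{j}$ by cycles, and let $K$ be the kernel of restriction to the complement of their supports.

Let $i>0$.
Let $C_{m}\subset C^{m}$ be the union of the $m$ axes through a vertex, and put $S=C_{m}\times C^{i-1}$.
By (\ref{triangle}), $M(S)$ contains $\Lambda[i]$ exactly $m$ times.
Denote the inclusions of these summands by $s_{j}\in\CH_{0}(S,i)_{\Lambda}$, and the projections by $\varepsilon_{j}\in H^{i}(S,\Lambda(0))$.
Regard $\alpha_{j}$ as an element of $H^{2n-i}(Y,\Lambda(n))$, and set
\[
c=\sum_{j}\alpha_{j}\times\varepsilon_{j}\ \in\ H^{2n}(Y\times S,\Q(n)).
\]
Then $c^{2}=0$, because $H^{2i}(S,\Q(0))=0$.

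By Jouanolou's device, there is an affine variety $T$ which is a torsor under a vector bundle on $Y\times S$.
Every class in $K_{0}(T)$ is the difference of a vector bundle and a trivial bundle.
By (M4), there is therefore a vector bundle $E$ on $T$, of some rank $e\geq n$, such that $\ch(E)=e+\nu'c$ with $\nu'$ a positive integer.
Since $c^{2}=0$, its total rational Chern class is $1+\nu c$ for an integer $\nu\neq0$.

Put $P=\PP^{e-n}$, with hyperplane class $h$.
The top Chern class of $E\boxtimes\mathcal{O}(1)$ on $T\times P$ is, rationally,
\[
h^{e}+\nu c\,h^{e-n}=\nu c\,h^{e-n}.
\]
Let $X$ be the complement of the zero section in this bundle.
Localization and homotopy invariance give, for a suitable $r'$, an exact sequence
\[
\CH_{r+e}(Y\times S\times P,i)_{\Lambda}\stackrel{\theta}{\longrightarrow}\CH_{r}(Y\times S\times P,i)_{\Lambda}\longrightarrow\CH_{r'}(X,i)_{\Lambda}.
\]
Here $\theta\otimes\Q$ is the cap product with $\nu c\,h^{e-n}$.

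A rational point of $S\times P$ defines a map $\lambda$ from $A$ to the middle group.
It satisfies $\mathrm{pr}_{Y\ast}\lambda=\mathrm{id}$.
Put $K=\lambda^{-1}(\mathrm{Im}\,\theta)$.
Then $A/K$ embeds in $\CH_{r'}(X,i)_{\Lambda}$, so it has finite torsion.
Next, $\CH_{0}(S)_{\Q}=\Q$, so after tensoring with $\Q$ we have
\[
\theta([Y]\times s_{j}\times[P])=\pm\nu\,\lambda(\alpha_{j}).
\]
Hence $K$ contains a non-zero integer multiple of $\alpha_{j}$.
Finally, if $\lambda(a)=\theta(x)$, then the projection formula gives in $A_{\Q}$
\[
a=\mathrm{pr}_{Y\ast}\theta(x)=\nu\sum_{j}\pm\alpha_{j}\cap\mathrm{pr}_{Y\ast}(\varepsilon_{j}h^{e-n}\cap x).
\]
The classes $\mathrm{pr}_{Y\ast}(\varepsilon_{j}h^{e-n}\cap x)$ lie in $\CH_{\dim Y}(Y)_{\Lambda}=\Lambda\cdot[Y]$.
So the image of $K$ in $A_{\Q}$ is contained in the $\Lambda$-span of the $\alpha_{j}$.

\medskip
(III) Let $\overline{A}=A/A_{\mathrm{tor}}$, and let $V\subset A_{\Q}$ be a subspace of finite dimension.
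Apply (II) to elements of $A$ which span $V$, and let $\overline{K}$ be the image of $K$ in $\overline{A}$.
Then $V\subset K_{\Q}$, and $\overline{K}$ has finite index in $\overline{A}\cap K_{\Q}$.
So $\overline{A}\cap V$ is finitely generated, and thus free over $\Lambda$ of rank $\dim V$.

This submodule is saturated in $\overline{A}$, so it injects into $\overline{A}$ after reduction modulo $\ell$.
Hence $\dim V\leq\dim_{\mathbb{F}_{\ell}}A/\ell$, which is finite by (I).
We may therefore take $V=A_{\Q}$, and $\overline{A}$ is finitely generated.
Since $A_{\mathrm{tor}}$ is finite, so is the number of generators of $A$.
\end{proof}

\end{document}
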